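\documentclass[oneside,a4paper,10pt]{amsart}
\usepackage{geometry,amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb R}\newcommand{\C}{\mathbb C}
\newcommand{\Sp}{\mathbb S}\newcommand{\PP}{\mathbb P}
\newcommand{\E}{\mathbb E}\newcommand{\eps}{\varepsilon}
\newcommand{\Prob}{\operatorname{Prob}}\newcommand{\vol}{\operatorname{vol}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}\newtheorem*{rem}{Remark}
\begin{document}
\title{The entropy of a real gaussian tensor}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We prove that the power iteration of a large gaussian tensor in $(\R^n)^{\otimes(d+1)}$, symmetric or not, has asymptotically half as much topological entropy on real projective space as on complex projective space. This extends the square root law for real eigenvectors from the fixed points to the whole dynamics.
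\end{abstract}
\maketitle

\section{Introduction}
A tensor $A\in(\R^n)^{\otimes(d+1)}$ defines a system $f_A(x)=Ax^d$ of $n$ forms of degree $d$. Its eigenvectors are the fixed points of the \emph{power iteration} $[x]\mapsto[f_A(x)]$ on projective space, which is the basic method for computing eigenvectors and rank-one approximations. For matrices this iteration is easy to understand. For $d\ge2$ it can fail to converge even if $A$ is symmetric \cite{KR,KM}.

Draisma and Horobe\c t \cite{DH} proposed to measure the difficulty of such problems by counting real solutions for gaussian input. For eigenvectors the answer is a square root law. A generic tensor has $D(n,d)=\sum_{i=0}^{n-1}d^i$ complex eigenvectors \cite{CS}, and Breiding \cite{B1} showed that for $d\geq2$ the expected number of real ones is asymptotic to $\sqrt{D(n,d)}$ when $n$ or $d$ is large. This parallels the theorem of Shub and Smale on real zeros \cite{SS}. Later work treats symmetric tensors \cite{B2} (see also \cite{ABC}) and the concentration of such counts \cite{Ki,Su1,Su2}.

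These results concern a single application of $f_A$. Here we ask: \emph{Does the square root law hold for the whole dynamics of a gaussian tensor?}

The exponential growth rate of the number of distinguishable orbits of a map is its \emph{topological entropy}. Let $n,d\ge2$ and suppose that $f_A$ has no zero in $\C^n\setminus\{0\}$, as is generically the case. By Gromov \cite{Gr} and Misiurewicz--Przytycki \cite{MP}, the power iteration on $\PP(\C^n)$ has entropy
\[h_\C=(n-1)\log d.\]
Let $\bar F$ be its restriction to $\PP:=\PP(\R^n)$, and let $h_\R(A)\in[0,h_\C]$ be the entropy of $\bar F$. This number has no generic value, and many real eigenvectors do not force it to be positive: the map $(x_1^2,\dots,x_n^2)$ has only real eigenvectors, but its real entropy is zero.

We also count the fixed points of $\bar F^m$, that is, the real eigenvectors of the $m$-fold composition of $f_A$. Let $\#_m(A)$ be the number of those that are well conditioned, in the sense that $|\det(I-D\bar F^m)|\ge1$.

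We call $A$ \emph{gaussian} if its entries are independent $N(0,1)$ variables, and \emph{symmetric gaussian} if it is the symmetrization of a gaussian tensor. By $\mathrm{GOE}_j$ we denote $(G+G^T)/\sqrt2$, where $G$ is a gaussian $j\times j$ matrix. An empty determinant equals $1$.

\begin{thm}\label{main}
Let $A\in(\R^n)^{\otimes(d+1)}$ be gaussian or symmetric gaussian, where $n,d\ge2$. Then
\[\frac{h_\R(A)}{h_\C}\longrightarrow\frac12\qquad\text{in probability, as }n+d\to\infty.\]
More precisely, the following holds with an absolute constant $C$.
\begin{enumerate}
\item With probability tending to $1$ as $n\to\infty$, uniformly in $d$,
\[\limsup_{m\to\infty}\frac{\log\#_m(A)}m\le h_\R(A)\le\Big(\frac12+\frac C{\log n}\Big)h_\C.\]
\item With probability tending to $1$ as $n\to\infty$, uniformly in $d$,
\[h_\R(A)\ge\frac12h_\C-C\log(nd)\qquad\text{and}\qquad \#_m(A)\ge\bigg(\frac{\sqrt{d^{\,n-1}}}{(nd)^C}\bigg)^m\ \text{ for all }m\ge1.\]
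\item For fixed $n$ and $d\to\infty$ we have, in probability,
\[\frac{\exp h_\R(A)}{\sqrt{D(n,d)}}\longrightarrow c_n:=\begin{cases}1,&A\text{ gaussian},\\[2pt] \dfrac{2^{1-n/2}}{\Gamma(n/2)}\;\E\,|\det\mathrm{GOE}_{n-2}|,&A\text{ symmetric gaussian}.\end{cases}\]
\end{enumerate}
\end{thm}

The first assertion follows from (1)--(3), because a sequence with $n+d\to\infty$ has a subsequence along which $n$ is constant or tends to infinity.

\begin{rem}
Real and complex entropy have been compared for surface automorphisms \cite{DK,Mo} and for rational functions of one variable \cite{Fi}. Analyses of the power iteration of random tensors, such as \cite{WZ}, follow one orbit from a starting point chosen independently of the noise. We know of no earlier determination of the real entropy of a random tensor in any format.

Theorem \ref{main} makes no assertion about the orbit of a typical starting point, and it gives no upper bound for ill-conditioned periodic points. We leave open whether $\exp h_\R(A)\sim\sqrt{D(n,d)}$ also holds for gaussian $A$ when $d$ is fixed and $n\to\infty$.
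\end{rem}

The difficulty is that $A$ is drawn only once and the number of iterations then tends to infinity. The iterates are not gaussian, and a long orbit determines $\bar F$ completely. For the upper bound we therefore show deterministically that the entropy is controlled by orbits of length $\sqrt n$, observed at a moderate scale. We count these by comparison with a product of correlated gaussian \emph{matrices}. For the lower bound we build a horseshoe on the points where $f_A$ almost vanishes.

Several ideas are borrowed. Bounding entropy by the volume of a complex graph is due to Gromov \cite{Gr}. Lemma \ref{tail} is a tail entropy estimate of the kind studied in \cite{BN1,BLY}; we prove it because we need its dependence on the dimension. Lemma \ref{patch} combines polynomial approximation, as in \cite{Yo,BP}, with Vitushkin's way of counting cubes \cite{YC}. For zeros of polynomial systems, comparison with the linear case is a standard way to evaluate the Kac--Rice formula; see \cite{Su2}. The local averaging in Section \ref{fibers} follows Nazarov and Sodin \cite{NS}.

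\subsection{Organization}
Section 2 states the results that we cite. Section 3 contains the deterministic estimates on the set of orbits. Theorem \ref{main} is proved in Section 4, using two statements on gaussian systems whose proofs are in Section 5.

\section{Preliminaries}
We write $\Sp$ for the unit sphere of $\R^n$, $\omega_j$ for the volume of the unit ball of $\R^j$, and $\|\cdot\|$ for euclidean, hermitian and operator norms. We put
\[\kappa:=nd,\qquad\nu:=n\log d.\]
The letters $c,C$ denote positive constants that may change from line to line. They are absolute, except in Sections \ref{fixedn} and \ref{fibers}, where they depend on $n$.

\subsection{Topological entropy}
Let $F:\Sp\to\Sp$ be smooth. An \emph{orbit of length $m$} is a tuple $x=(x_0,\dots,x_m)$ with $x_{i+1}=F(x_i)$. The distance between two orbits is $\max_i\|x_i-x_i'\|$. Let $N(m,\eps)$ be the largest size of an \emph{$\eps$-separated} set of such orbits, that is, a set with mutual distances greater than $\eps$. The entropy is $h(F)=\lim_{\eps\to0}\limsup_m\frac1m\log N(m,\eps)$. Every orbit lies within distance $\eps$ of a maximal $\eps$-separated set. Cutting orbits into pieces therefore gives
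\begin{equation}\label{sub}
N(M,2\eps)\le N(m,\eps)^{\lceil M/m\rceil}.
\end{equation}

\begin{thm}[Newhouse \cite{Ne}, Yomdin \cite{Yo}]\label{NY}
Let $v_k$ be the supremum, over smoothly embedded closed $k$-discs $B\subset\Sp$, of $\limsup_m\frac1m\log^+\vol_k(F^m|_B)$, with volume counted with multiplicity. Then $h(F)=\max_{0\le k\le n-1}v_k$.
\end{thm}

\subsection{Complex and real geometry}
We normalize $dd^c$ so that $(dd^c\log^+\|z\|)^n$ has mass $1$ on $\C^n$. The next statements are, in order, \cite[Theorem 5.6.1]{Kl}, Lelong's inequality \cite[\S15]{Ch}, \cite[Theorem 3]{Mi}, and the Yomdin--Gromov lemma \cite[Theorem 1]{BN2} applied to a graph.

\begin{prop}\label{tools}
\begin{enumerate}
\item If $W$ is continuous and plurisubharmonic on $\C^n$ and $W=a\log^+\|z\|+O(1)$, then $(dd^cW)^n$ has mass $a^n$.
\item An $n$-dimensional closed complex submanifold of a ball of radius $\delta$ that passes through the center has volume at least $\omega_{2n}\delta^{2n}$.
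\item A subset of $\R^r$ defined by weak polynomial inequalities whose degrees sum to $q$ has at most $(q+2)^r$ connected components.
\item For a semialgebraic map $g:(0,1)^k\to[-2,2]^l$ and $r\ge1$ there are maps $\varphi_j:(0,1)^k\to(0,1)^k$ whose images cover $(0,1)^k$, such that their number and the $C^r$-norms of $\varphi_j$ and $g\circ\varphi_j$ are bounded in terms of $k,l,r$ and the sum of the degrees of the polynomials defining $g$.
\end{enumerate}
\end{prop}

\subsection{Gaussian matrices}
\begin{prop}\label{rmt}
Let $G$ be a gaussian $j\times j$ matrix or $G=\mathrm{GOE}_j$.
\begin{enumerate}
\item For every $\zeta>0$, the expected number of singular values of $G$ in $[0,\zeta]$ is at most $C\sqrt j\,\zeta$.
\item $\Prob\{|\det G|\ge\sqrt{j!}/j\}\to1$ as $j\to\infty$.
\end{enumerate}
\end{prop}
\begin{proof}
For the GOE, (1) is \cite[Theorem 1]{AP}. For gaussian $G$, the $i$th smallest singular value is at most $\zeta$ with probability at most $(C\sqrt j\zeta/i)^{i^2}$ by \cite[Theorem 1.2]{Sz}. Take the minimum with $1$ and sum over $i$. Part (2) holds because $\log|\det G|=\frac12\log j!-a\log j+O(\sqrt{\log j})$ in probability, with $a=\frac12$ and $a=\frac14$, respectively \cite{NV,TV}.
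\end{proof}

\section{Geometric framework}
Put $\beta=0$ and $f=f_A$ if $A$ is gaussian. Put $\beta=1$ and $f=\sqrt{d+1}\,f_A$ if $A$ is symmetric gaussian. In the second case $f=\nabla H/\sqrt{d+1}$, where $H(x)=\ip x{Ax^d}$ has covariance $\ip xy^{d+1}$. In both cases
\begin{equation}\label{cov}
\E\,f(x)f(y)^T=\ip xy^dI+\beta d\,\ip xy^{d-1}yx^T,
\end{equation}
and $O\circ f\circ O^{-1}$ has the same law as $f$ for $O\in O(n)$. Differentiating \eqref{cov} shows that for $x\in\Sp$ the compression of $Df(x)$ to $x^\perp$ is independent of $f(x)$. It has the form $\sqrt d\,G$, with $G$ as in Proposition \ref{rmt} and $j=n-1$.

Let $F:=f/\sqrt{f^Tf}$. On $\Sp$ this is a two-to-one extension of $\bar F$, so $h(F)=h_\R(A)$ by \cite[Theorem 17]{Bo}. The following lemma is proved in Section \ref{regproof}.

\begin{lemma}\label{reg}
With probability tending to $1$ as $n+d\to\infty$, the system $f$ is \emph{regular} in the following sense.
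\begin{enumerate}
\item[(R1)] $\|f(z)\|\le Cd\sqrt n\,\|z\|^d$ for all $z\in\C^n$.
\item[(R2)] $\|f(x)\|\ge\kappa^{-Cn}$ for all $x\in\Sp$.
\item[(R3)] If $\log d\le n^{1/20}$, then every $Df(x)$, $x\in\Sp$, differs by a matrix of rank at most $k:=Cn^{4/5}$ from a matrix of norm at most $Cd^2\sqrt n$ and absolute determinant at least $(c\sqrt n)^n$.
\end{enumerate}
\end{lemma}

In the rest of this section $f$ is regular. By (R1) and Cauchy's estimates, $\|D^jf(z)\|\le Cd^{j+1}\sqrt n$ for $j\le2$ and $\|z\|\le1+1/d$.

\subsection{The orbit equations}
For $x\in(\R^n)^{m+1}$ and $\lambda\in\R^m$ put
\[\Phi_\lambda(x):=\big(f(x_i)-\lambda_ix_{i+1}\big)_{0\le i<m}.\]
An orbit $p$ solves $\Phi_{\lambda(p)}(p)=0$, where $\lambda_i(p)=\|f(p_i)\|$. Let $L_p:=D\Phi_{\lambda(p)}(p)$. We regard this matrix as having $n(m+1)$ singular values, and let $r_p(t)$ be the number of them below $e^{-t}$.

\begin{lemma}\label{soft}
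If $\log d\le n^{1/20}$, then every orbit $p$ of any length $m$ satisfies
\[\int_0^\infty\big(r_p(t)-n-mk\big)_+\,dt\le Cnm\log d.\]
\end{lemma}
\begin{proof}
Replace each block $Df(p_i)$ of $L_p$ by the matrix from (R3). This is a perturbation of rank at most $mk$. The new matrix has norm at most $\Lambda=Cd^2\sqrt n$, and its first $nm$ columns form a block triangular matrix. Hence its $nm$ nonzero singular values $s_j$ have product at least $(c\sqrt n)^{nm}$. By interlacing, the integral is at most $\sum_j\log^+(1/s_j)\le\sum_j\log(\Lambda/s_j)\le Cnm\log d$.
\end{proof}

\subsection{Entropy at small scales}
By (R1) and (R2) we can choose $\Lambda=1/\rho=\kappa^{Cn}\ge e$ such that $F$ is holomorphic on the $\rho$-neighborhood of $\Sp$ in $\C^n$, and $\|F(x+z)-F(x)\|\le\Lambda\|z\|$ for $x\in\Sp$ and $\|z\|<\rho$.

\begin{lemma}\label{tail}
\begin{enumerate}
\item Let $0<\gamma\le1$ and $0<2\eps\le\rho\Lambda^{-2n/\gamma}$. Then $h(F)\le\gamma+\frac1M\log N(M,\eps/2)$ for every $M\geq1$.
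\item $\limsup_m\frac1m\log\#_m(A)\le h(F)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Fix an orbit $p$ of length $m$ and write $z_j=F^j(p_0+z)-p_j$ for $z\in\C^n$. The map $z_j$ is holomorphic on $\Omega_j:=\{z:\|z_i\|<\rho\text{ for all }i<j\}$. Let $\Omega:=\{z:\|z_j\|<2\eps\text{ for all }j\le m\}$. We claim that every continuous plurisubharmonic $w:\Omega_{m+1}\to[0,1]$ satisfies
\begin{equation}\label{mass}
\int_\Omega(dd^cw)^n\le e^{\gamma m}.
\end{equation}
Put $\theta=1+\gamma/n$ and $b=\log(\rho/2\eps)>1$, so that $\theta b>b+\log\Lambda$. Let $u_j=\theta^{m-j}\log(\|z_j\|/2\eps)$ and $W_0=\max(u_0,0)$. Define $W_j=\max(W_{j-1},u_j)$ on $\Omega_j$ and $W_j=W_{j-1}$ elsewhere. At a boundary point of $\Omega_j$ there is a first $i<j$ with $\|z_i\|\ge\rho$, and there
\[W_{j-1}\ge\theta^{m-j+1}b>\theta^{m-j}(b+\log\Lambda)\ge\sup_{\Omega_j}u_j.\]
By induction, $W_m$ is continuous and plurisubharmonic on $\C^n$. It vanishes on $\Omega$, exceeds $1$ on $\partial\Omega_{m+1}$, and equals $u_0$ for $\|z\|\geq\rho$. So $\max(w,W_m)$, extended by $W_m$, is plurisubharmonic on $\C^n$ and equals $w$ on $\Omega$. By Proposition \ref{tools}(1) its mass is $\theta^{mn}\le e^{\gamma m}$, which proves \eqref{mass}.

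(1) Take $w=\frac1{m+1}\sum_j\|z_j\|^2$. By \eqref{mass}, the graph $\{(z_0,\dots,z_m):z\in\Omega\}$ has volume $O(m^ne^{\gamma m})$, with a constant independent of $m$ and $p$. The graph is closed in the product of the $2\eps$-balls. Let $\delta<\eps$. A $\delta$-separated set of orbits within distance $\eps$ of $p$ gives disjoint balls of radius $\delta/2$ in this product, centered on the graph. By Proposition \ref{tools}(2) the set has $O(\delta^{-2n}m^ne^{\gamma m})$ elements. Thus $h(F)\le\gamma+\limsup_m\frac1m\log N(m,\eps)$. Now apply \eqref{sub}.

(2) Here constants may depend on $n,d,\gamma$. Lift each point counted by $\#_m(A)$ to an orbit with $x_m=\pm x_0$. These orbits fall into at most $2N(m,\eps/2)$ classes of constant sign and diameter at most $\eps$. Take $p$ in one class and let $g=\pm z_m-z_0$, so that $\|g\|\le1$ on $\Omega_{m+1}$. Each member of the class gives a zero of $g$. At this zero $|\det Dg|\ge1$, because $DF^m$ annihilates the radial direction.

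The ball of radius $\eps\Lambda^{-m}$ around such a zero lies in $\Omega$. By Cauchy's estimates, $Dg$ and $D^2g$ are bounded by $e^{O(m)}$ on the ball of half this radius, and hence so is $Dg^{-1}$ at the zero. Thus, for some $T=O(m)$, the map $g$ sends a neighborhood of each of these zeros in $\Omega$ biholomorphically onto the ball of radius $2e^{-T}$. These neighborhoods are distinct components of the preimage of the ball. For $w=\max(0,1+T^{-1}\log\|g\|)$, each carries mass $T^{-n}$. By \eqref{mass}, $\#_m(A)\le2N(m,\eps/2)\,T^ne^{\gamma m}$, and $\gamma$ is arbitrary.
\end{proof}

The scale in Lemma \ref{tail} is too small for our probabilistic estimates, so we need a second step. Let $n$ be large and put
\[\eps:=e^{-\nu^3},\qquad M:=\lceil\nu^4\rceil.\]
This $\eps$ is admissible in Lemma \ref{tail} with $\gamma=1$. We identify an orbit $p$ of length $M$ with the zero $(p,\lambda(p))$ of
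\[\Psi(x,\lambda):=\big(\Phi_\lambda(x),\,(x_i^Tx_i-1)_{0\le i\le M}\big).\]
A \emph{patch} of dimension $r\le(n+1)(M+1)$ is a holomorphic map $\psi$ from the unit ball of $\C^r$ to $(\C^n)^{M+1}\times\C^M$, real on real points, such that
\[\|\psi\|\le1/\eps,\qquad\|\Psi\circ\psi\|\le1/\eps,\qquad\|\psi(u)-\psi(u')\|\ge\eps\|u-u'\|\ \text{ for real }u,u'.\]
We say that it \emph{covers} the points $\psi(u)$ with $u\in\R^r$ and $\|u\|\le\frac12$.

\begin{lemma}\label{patch}
An $\eps/2$-separated set of orbits covered by a patch of dimension $r$ has at most $e^{C(M+r\log\nu)}$ elements.
\end{lemma}
\begin{proof}
Let $\xi=e^{-\nu^9}$ and let $T$ be the Taylor polynomial of $\Psi\circ\psi$ of degree $q=\lceil\nu^{10}\rceil$. For $\|u\|\le\frac12$ its error is at most $2^{-q}/\eps\le\xi$. So the parameters of the orbits lie in
\[Z:=\{u\in\R^r:\|u\|^2\le\tfrac14,\ \|T(u)\|^2\le\xi^2\}.\]
If $u\in Z$ and $(x,\lambda)=\psi(u)$, then $\|\Psi(x,\lambda)\|\le2\xi$. By (R1) and (R2), $x_{i+1}$ is within $\xi/\eps$ of $\operatorname{sign}(\lambda_i)F(x_i)$, and $|\lambda_i|$ is within $\xi/\eps$ of $\|f(x_i)\|$. Both $f$ and $F$ are $1/\eps$-Lipschitz near $\Sp$. Therefore two points of $Z$ that give the same signs, and values of $x_0$ at distance at most $\xi$, have distance at most $\xi\eps^{-2M}$. Hence $Z$ is covered by $2^M(C/\xi)^n$ balls of radius $\xi\eps^{-2M}$.

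Translate the cubical grid of mesh $\eps^3$ in $\R^r$ at random. The probability that $Z$ meets a face of codimension greater than $n$ is at most
\[2^M(C/\xi)^n\,(2r\xi\eps^{-2M-3})^{n+1}=\exp(-\nu^9+O(\nu^8))<1.\]
Fix a grid for which this does not happen. Given a closed cube that meets $Z$, take a face of least dimension that meets $Z$. It has codimension $j\le n$, and $Z$ misses its boundary. So its interior contains a component of $Z\cap E$, where $E$ is the affine span of the face. There are at most $(2r\eps^{-3})^j$ such planes $E$, and each face belongs to $2^j$ cubes. By Proposition \ref{tools}(3), at most
\[(n+1)(4r\eps^{-3})^n(2q+4)^r\le e^{C(M+r\log\nu)}\]
cubes meet $Z$. Since $\psi$ is $2/\eps$-Lipschitz for $\|u\|\le\frac12$, each cube contains the parameter of at most one of the orbits.
\end{proof}

\begin{prop}\label{reduce}
Let $n$ be large. Suppose that for every orbit $p$ of length $M$, one patch of dimension at most $r$ covers all orbits within distance $2\eta$ of $p$. Then for every $m\geq1$
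\[h(F)\le\frac{\lceil M/m\rceil}M\log N(m,\eta)+C\Big(1+\frac rM\log\nu\Big).\]
\end{prop}
\begin{proof}
Lemma \ref{patch} gives $N(M,\eps/2)\le N(M,2\eta)e^{C(M+r\log\nu)}$. Combine this with \eqref{sub} and Lemma \ref{tail}(1).
\end{proof}

\section{Proof of the main theorem}
The central step of the upper bound is the following count of short orbits.

\begin{prop}\label{step}
Let $\log d\le n^{1/20}$, $m=\lfloor\sqrt n\rfloor$, $t_0=n^{1/12}$ and $\eta=e^{-2t_0}$. With probability tending to $1$ as $n\to\infty$,
\[\log N(m,\eta)\le\Big(\frac12+\frac C{\log n}\Big)nm\log d.\]
\end{prop}

We keep this notation until the proposition is proved, and assume that $n$ is large. For $t\in[t_0,n^{1/6}]$ put $\delta=e^{-t}$ and $\sigma=\delta^6$. Note that $\kappa^C\delta\to0$ for every fixed $C$. Let $\Delta=n(m+1)$ and $X=\{x\in(\R^n)^{m+1}:\|x_i\|\le1+1/d\text{ for all }i\}$. For a matrix $L$ put $J(L)=\det(I+\sigma^{-2}L^TL)^{1/2}$. For $\lambda\in[0,\kappa^2]^m$ define
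\[w_\lambda(x):=\exp\Big(-\frac{\|\Phi_\lambda(x)\|^2}{2\sigma^2}\Big)\,J(D\Phi_\lambda(x)),\qquad I_{t,\lambda}:=(2\pi)^{-\Delta/2}\int_Xw_\lambda(x)\,dx\]
if $f$ is regular, and let both be zero otherwise.

\begin{lemma}\label{compare}
We have $\E\,I_{t,\lambda}\le d^{\,nm/2}e^{Cm^2t}$.
\end{lemma}
\begin{proof}
Let $O(n)$ act diagonally on $X$. Every $x\in X$ can be moved into $(\R^{m+1})^{m+1}$. So $X$ is covered by $e^{Cm^2t}$ sets
\[X_a=\{x\in X:\|Ox-a\|\le\sigma^3\text{ for some }O\in O(n)\},\qquad a\in X.\]
It suffices to prove the bound for the integral over one $X_a$.

\emph{The linear model.} The matrix $(\ip{a_i}{a_j}^{d-1})$ is positive semidefinite. Hence there are centered, jointly gaussian $n\times n$ matrices $G_0,\dots,G_{m-1}$ with
\[\E\,(G_iu)(G_jv)^T=\ip{a_i}{a_j}^{d-1}\big(\ip uvI+\beta vu^T\big).\]
Define the linear map $L_0x=(G_ix_i-d^{-1/2}\lambda_ix_{i+1})_i$ and put $w^0(x)=e^{-\|L_0x\|^2/2\sigma^2}J(L_0)$. For every value of the $G_i$, the gaussian integral over $\R^\Delta$ is
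\[(2\pi)^{-\Delta/2}\int w^0(x)e^{-\|x\|^2/2}\,dx=1.\]
Since $\|x\|^2\le4(m+1)$ on $X$, it follows that
\begin{equation}\label{lin}
(2\pi)^{-\Delta/2}\int_X\big(\E\,w^0(x)+1\big)\,dx\le2e^{2(m+1)}.
\end{equation}

\emph{Comparison at $a$.} We claim that
\begin{equation}\label{ata}
\E\,w_\lambda(a)\le d^{\,nm/2}e^{Cm^2t}\,\E\,w^0(a).
\end{equation}
Let $P$ be the orthogonal projection onto $\{a_0,\dots,a_m\}^\perp$, acting on tuples componentwise. By \eqref{cov}, the family $(P\,Df(a_i)P)_i$ is independent of $Y=(f(a_i))_i$ and has the law of $(\sqrt d\,PG_iP)_i$. The latter family is independent of $Y^0=(G_ia_i)_i$. For $L=D\Phi_\lambda(a)$, the matrix $PLP$ therefore has the law of $\sqrt d\,PL_0P$, whose rank is at most $nm$. Also $L-PLP$ has rank $O(m^2)$, and $\|L\|\le\kappa^C$ if $f$ is regular, in which case $J(L)\le e^{Cm^2t}J(PLP)$. With $b=(\lambda_ia_{i+1})_i$ we get
\begin{equation}\label{split}
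\E\,w_\lambda(a)\le d^{\,nm/2}e^{Cm^2t}\;\E\,J(PL_0P)\;\E\,e^{-\|Y-b\|^2/2\sigma^2}.
\end{equation}
If $\Sigma$ is the covariance matrix of $Y$, the last factor equals
\[\det(I+\sigma^{-2}\Sigma)^{-1/2}\exp\big(-\tfrac12b^T(\Sigma+\sigma^2I)^{-1}b\big).\]
The blocks of $\Sigma$ and of the covariance matrix $\Sigma^0$ of $Y^0$ are
\[\Sigma_{ij}=\ip{a_i}{a_j}^dI+\beta d\ip{a_i}{a_j}^{d-1}a_ja_i^T,\qquad\Sigma^0_{ij}=\ip{a_i}{a_j}^dI+\beta\ip{a_i}{a_j}^{d-1}a_ja_i^T.\]
Both matrices have norm at most $\kappa^C$ and their difference has rank $O(m^2)$. So replacing $\Sigma$ by $\Sigma^0$ changes the determinant by a factor of at most $e^{Cm^2t}$. Moreover $d\Sigma^0-\Sigma=(d-1)(\ip{a_i}{a_j}^dI)_{ij}$ is positive semidefinite, whence $(\Sigma+\sigma^2I)^{-1}\succeq d^{-1}(\Sigma^0+\sigma^2I)^{-1}$. As $L_0a=Y^0-b/\sqrt d$, we obtain
\[\E\,e^{-\|Y-b\|^2/2\sigma^2}\le e^{Cm^2t}\,\E\,e^{-\|L_0a\|^2/2\sigma^2}.\]
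Insert this in \eqref{split}. Then \eqref{ata} follows from the independence of $PL_0P$ and $Y^0$ and from $J(PL_0P)\le J(L_0)$.

\emph{From $a$ to $X_a$.} Let $x\in X$ and $\|x-a\|\le\sigma^3$. The function $\log J$ is $\Delta/\sigma$-Lipschitz in the operator norm, so (R1) gives $w_\lambda(x)\le2w_\lambda(a)$. Likewise $w^0(a)\le2w^0(x)$ if $\|L_0\|\le\sigma^{-1/4}$. The event $\|L_0\|>\sigma^{-1/4}$ contributes at most $1$ to $\E\,w^0(a)$. Indeed, $w^0\le(1+\|L_0\|/\sigma)^{nm}$, and $\Prob\{\|L_0\|>s\}\le e^{-cs^2}$ for $s\ge\sigma^{-1/4}$. Hence
\[\E\,w_\lambda(x)\le d^{\,nm/2}e^{Cm^2t}\big(\E\,w^0(x)+1\big).\]
Both sides are $O(n)$-invariant functions of $x$, so this holds on all of $X_a$. Integrate and use \eqref{lin}.
\end{proof}

\begin{lemma}\label{local}
Let $f$ be regular, let $p$ be an orbit of length $m$, and let $|\lambda_i-\lambda_i(p)|\le\sigma^3$ for all $i$. Then the ball of radius $\delta^3$ around $p$ contributes at least $\sigma^{r_p(t)}/16$ to $I_{t,\lambda}$.
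\end{lemma}
\begin{proof}
Put $L=L_p$ and $\tau=\delta^4$. Let $\Pi$ be the product of $s/\sigma$ over the singular values $s\ge\delta$ of $L$. We have $\tau^{-2}+s^2/\sigma^2\le(1+\delta^2)s^2/\sigma^2$ for $s\ge\delta$, and $\tau^{-2}+s^2/\sigma^2\le\sigma^{-2}$ for $s<\delta$. So $Q:=\tau^{-2}I+\sigma^{-2}L^TL$ satisfies $\sqrt{\det Q}\le2\Pi\sigma^{-r_p(t)}$. By Markov's inequality, the set
\[B=\{v:\|v\|\le2\tau\sqrt\Delta,\ \|Lv\|\le2\sigma\sqrt\Delta\}\]
has measure at least $\frac12$ under $N(0,Q^{-1})$. Therefore
\[(2\pi)^{-\Delta/2}\int_Be^{-\|Lv\|^2/2\sigma^2}\,dv\ge\frac{\sigma^{r_p(t)}}{4\Pi}.\]
For $v\in B$ we have $\|v\|\le\delta^3$, $\|\Phi_\lambda(p+v)-Lv\|\le\kappa^C\delta^2\sigma$ and $\|D\Phi_\lambda(p+v)-L\|\le\kappa^C\delta^4$. The last bound gives $J(D\Phi_\lambda(p+v))\ge\Pi/2$. Hence $w_\lambda(p+v)\ge\frac14\Pi e^{-\|Lv\|^2/2\sigma^2}$ on $B$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{step}]
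Let $t$ run through the numbers $2^jt_0\le n^{1/6}$ with $j\ge1$. Their number is of order $\log n$. Let $\lambda$ run through a grid of mesh $\sigma^3$ in $[0,\kappa^2]^m$. By Lemmas \ref{reg} and \ref{compare} and Markov's inequality, with probability tending to $1$ the system is regular and $\sum_\lambda I_{t,\lambda}\le d^{\,nm/2}e^{Cm^2t}$ for each $t$.

The intervals $(t/2,t)$ are disjoint and $r_p$ is nonincreasing. So by Lemma \ref{soft}, every orbit $p$ admits one of these $t$ with
\[t\,r_p(t)\le R:=n^{1/6}(n+mk)+\frac{Cnm\log d}{\log n}.\]
For $\eta$-separated orbits the balls in Lemma \ref{local} are disjoint. Hence $N(m,\eta)\le16e^{6R}\sum_{t,\lambda}I_{t,\lambda}$. The claim follows, since $m^2n^{1/6}$ and $n^{1/6}(n+mk)$ are $O(mn^{29/30})$.
\end{proof}

\subsection{Proof of Theorem 1.1 (1)}
Let $f$ be regular and $n$ large. The first inequality is Lemma \ref{tail}(2). For the second we construct the patches required in Proposition \ref{reduce}. Fix an orbit $p$ of length $M$.

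Suppose first that $\log d\le n^{1/20}$. Let $m,t_0,\eta$ be as in Proposition \ref{step} and put $\delta=e^{-t_0}$. Let $V$ be spanned by the right singular vectors of $D\Psi(p)$ with singular value at least $\delta$, and let $P$ be the orthogonal projection onto $D\Psi(p)V$. Since $L_p$ is a submatrix of $D\Psi(p)$, Lemma \ref{soft} gives
\[\dim V^\perp\le M+r_p(t_0)\le r:=M+n+Mk+CnM(\log d)/t_0.\]
We have $\|D^2\Psi\|\le\kappa^C$ within distance $1/d$ of $p$. Let $\varrho=\delta\kappa^{-C'}$ with $C'$ large. By the contraction principle, for each $u\in V^\perp\otimes\C$ with $\|u\|<1$ there is exactly one $v(u)\in V\otimes\C$ of norm at most $\varrho$ with $P\Psi(p+\varrho u+v(u))=0$. It is holomorphic in $u$ and real for real $u$. So $\psi(u)=p+\varrho u+v(u)$ is a patch.

An orbit within distance $2\eta=2\delta^2$ of $p$ is a zero of $\Psi$ at euclidean distance at most $\kappa^C\delta^2\le\varrho/2$ from $p$. By uniqueness it is covered by $\psi$. Now $\frac rM\log\nu=o(n\log d/\log n)$, so Propositions \ref{reduce} and \ref{step} give the claim.

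Suppose next that $\log d>n^{1/20}$. For $u_i\in p_i^\perp\otimes\C$ and $\mu\in\C^M$ put
\[x_i=(1-u_i^Tu_i/d)^{1/2}p_i+u_i/\sqrt d,\qquad\lambda=e^\nu\mu.\]
On the unit ball we have $\|x_i\|^2\le1+2/d$. By (R1) this defines a patch of dimension at most $n(M+1)$. It covers all orbits within distance $2\eta$ of $p$, where now $\eta=\frac18(d(M+1))^{-1/2}$. Use Proposition \ref{reduce} with $m=M$ and the trivial bound $N(M,\eta)\le(C/\eta)^{n(M+1)}$. We get $h(F)\le\frac n2\log d+Cn\log\nu$. This suffices, because $\log\nu\le C\log d/\log n$ in the present case.\qed

\subsection{Proof of Theorem 1.1 (2)}
Let $n$ be large. Put $K=\kappa^5$, $\varrho=K^{-3}$ and $s=K^{-5}$. For regular $f$ we have $\|D^2f\|\le K$ within distance $1/d$ of $\Sp$.

\emph{Step 1: the volume of $Y=\{x\in\Sp:\|f(x)\|\le s\}$.} By \eqref{cov},
\[q:=\Prob\{x\in Y\}=(1+o(1))\,(2\pi)^{-n/2}(1+\beta d)^{-1/2}\omega_ns^n.\]
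We claim that $\vol Y/(q\vol\Sp)\to1$ in probability. As $Y=-Y$, it suffices to estimate the second moment using pairs $x,y$ at an angle $\theta\in[0,\pi/2]$. For a random pair, $\theta$ has density at most $\sqrt n\sin^{n-2}\theta$. Put $\alpha=\cos^d\theta$.

The components of $f(x),f(y)$ orthogonal to $x$ and $y$ form $n-2$ independent pairs of standard gaussians with correlation $\alpha$. They are independent of the remaining four components. Take those in orthonormal bases $(x,x')$ and $(y,y')$ of the plane spanned by $x,y$. By \eqref{cov}, the correlations between these components of $f(x)$ and of $f(y)$ are $O((1+d\sin^2\theta)\sqrt\alpha)$. Note that $d\sin^2\theta\le\log\alpha^{-2}$.

If $\alpha^2\le n^{-3/2}$, the joint density of $f(x),f(y)$ is thus at most $1+o(1)$ times the product of their densities at $0$. Hence $\Prob\{x,y\in Y\}\le(1+o(1))q^2$.

If $\alpha^2>n^{-3/2}$, we use only $f(x)$ and the $n-2$ orthogonal components of $f(y)$. This gives $\Prob\{x,y\in Y\}\le\kappa^Cq^2(1-\alpha^2)^{-(n-2)/2}$. Such pairs therefore contribute at most $\kappa^Cq^2\sup S^{-(n-2)/2}$, where
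\[S=\frac{1-\alpha^2}{\sin^2\theta}=\sum_{j=0}^{d-1}\cos^{2j}\theta\ge\max\Big(1+n^{-3/4},\ \frac{cd}{\log n}\Big).\]
This contribution is $o(q^2)$, by the first lower bound if $d\le n$ and by the second if $d>n$. The claim follows from Chebyshev's inequality.

\emph{Step 2: many approximate zeros.} Let $Y'$ be the set of $x\in Y$ for which the singular values of $Df(x)|_{x^\perp}$ are at least $1/n$ and have product at least $\Pi:=d^{(n-1)/2}\sqrt{(n-1)!}/n$. These singular values dominate those of the compression of $Df(x)$ to $x^\perp$, which is independent of $f(x)$. So Proposition \ref{rmt} gives $\E\vol(Y\setminus Y')=o(q\vol\Sp)$. With probability tending to $1$, then, $f$ is regular and $\vol Y'\ge\frac12q\vol\Sp$.

Choose a maximal family $x_1,\dots,x_V\in Y'$ with mutual distances greater than $3\varrho$ in $\PP$, and let $G_a=Df(x_a)|_{x_a^\perp}$. On $\{u\in x_a^\perp:\|u\|\le4\varrho\}$, the derivative of $u\mapsto f(x_a+u)$ is within $4K^{-2}$ of $G_a$. The projection of this map to $\operatorname{im}G_a$ is therefore injective, with Jacobian at least $\Pi/2$. If $(x_a+u)/\|x_a+u\|\in Y$, then $\|f(x_a+u)\|\le(1+1/n)s$. So the part of $Y$ within distance $3\varrho$ of $\pm x_a$ has volume at most $C\omega_{n-1}s^{n-1}/\Pi$. These parts cover $Y'$. Since $(2\pi)^{-n/2}\sqrt{(n-1)!}\,\vol\Sp\ge c$ by Stirling's formula, we obtain
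\begin{equation}\label{V}
V\ge\frac{c\,q\,\Pi\vol\Sp}{\omega_{n-1}s^{n-1}}\ge\kappa^{-C}d^{(n-1)/2}.
\end{equation}

\emph{Step 3: inverse branches.} The discs $B_a=\{[x_a+u]:u\in x_a^\perp,\ \|u\|\le\varrho\}$ are disjoint. Draw an edge $a\to b$ if $x_b$ has distance at least $1/n$ from the hyperplane $\operatorname{im}G_a$. Then $T(u,\lambda):=G_au-\lambda x_b$ satisfies $\|T^{-1}\|\le3n^2\le K$. For $v\in x_b^\perp$ with $\|v\|\le\varrho$, the equation $f(x_a+u)=\lambda(x_b+v)$ reads
\[(u,\lambda)=T^{-1}\big(\lambda v+G_au-f(x_a+u)\big).\]
On the ball $\|(u,\lambda)\|\le\varrho$ the right side is $2/K$-Lipschitz, and its value at $0$ has norm at most $Ks$. So there is a unique solution in this ball. It has norm at most $2Ks$, and it is smooth and $4K^2s$-Lipschitz in $v$. By (R2), $\lambda\ne0$. This gives an inverse branch $B_b\to B_a$ of $\bar F$ with Lipschitz constant less than $\frac12$ in our coordinates.

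Composing the branches along a closed walk of length $m$ yields a fixed point of $\bar F^m$ with that itinerary. All its multipliers have modulus at least $2$, so it is counted by $\#_m(A)$. Different walks give orbits that are separated at a scale independent of $m$. By \eqref{V}, it remains to find $(V/2n)^m$ closed walks of every length $m$.

\emph{Step 4: closed walks.} Let $\beta=0$. Replace $f$ by $Uf$, where $U\in O(n)$ is uniform and independent of $f$. This preserves the law of $f$, regularity and $Y'$, and it rotates the hyperplanes $\operatorname{im}G_a$. Given $f$, each ordered pair, including $a=b$, is then an edge with probability $1-O(n^{-1/2})$. So with probability tending to $1$ there are $(1-o(1))V$ loops and $(1-o(1))V^2$ edges. Delete the $o(V)$ vertices with in- or out-degree below $0.9V$. All remaining degrees are at least $0.8V$, and any two remaining vertices are joined by at least $0.6V$ walks of length two. This gives at least $(V/2)^m$ closed walks for every $m\geq1$.

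Let $\beta=1$. Then $Df$ is symmetric, and Euler's identity gives $x_a^TDf(x_a)=d\,f(x_a)^T$. So the projection of $x_a$ to $\operatorname{im}G_a$ has norm at most $nds$, and $a\to b$ is an edge whenever $\ip{x_a}{x_b}^2\ge1/4n$. In particular there are $V$ loops. The matrix $W=(\ip{x_a}{x_b}^2)$ is positive semidefinite, and its entries sum to $\|\sum_ax_ax_a^T\|_{\mathrm F}^2\ge V^2/n$. Let $W'$ arise from $W$ by setting the entries below $1/4n$ to zero. The Frobenius norm of $W-W'$ is at most $V/4n$. Hence $W'$ has an eigenvalue of at least $3V/4n$, and the squares of its negative eigenvalues sum to at most $(V/4n)^2$. For $m\ge2$, the number of closed walks is at least $\operatorname{tr}(W')^m\ge(3^m-1)(V/4n)^m\ge(V/2n)^m$.\qed

\subsection{Proof of Theorem 1.1 (3)}\label{fixedn}
Now $n$ is fixed and $d\to\infty$. Let $\mathcal N(y)$ be the number of regular points of $\bar F$ in $\bar F^{-1}(y)$. We prove the following in Section \ref{fibers}.

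\begin{prop}\label{lln}
We have $\sup_{y\in\PP}|d^{-(n-1)/2}\mathcal N(y)-c_n|\to0$ in probability.
\end{prop}

The area formula gives $\int_\PP|\det D\bar F^{m+1}|=\int_\PP\mathcal N\,|\det D\bar F^m|$. In the notation of Theorem \ref{NY}, it follows that $d^{-(n-1)/2}\exp v_{n-1}\to c_n$ in probability. Since $D(n,d)\sim d^{n-1}$, it suffices to show that for regular $f$
\begin{equation}\label{vk}
\exp v_k\le Cd^{k(1/2+\gamma)}\qquad\text{for }1\le k\le n-2,\text{ where }\gamma=1/4n.
\end{equation}

By (R2), $\|f\|\ge\mu:=d^{-C}$ on $\Sp$. Fix $r=r(n)$ with $d^{1-\gamma r}\le\mu/d$. A \emph{chart} is a $C^r$-map $\chi:(0,1)^k\to\Sp$ whose partial derivatives of orders $1,\dots,r$ have norm at most $1$. Given a chart $\chi$, cut its domain into $Cd^{k(1/2+\gamma)}$ cubes of side at most $d^{-1/2-\gamma}$. Let $\chi'$ be the restriction to one of them, rescaled to $(0,1)^k$.

For $x\in\Sp$, the map $u\mapsto f(\sqrt{1-u^Tu}\,x+u)$ on $x^\perp\otimes\C$ is bounded by $Cd$ for $\|u\|\le d^{-1/2}$. Hence the $j$th derivatives of $f|_\Sp$ are $O(d^{1+j/2})$, and the $r$th derivatives of $f\circ\chi'$ are $O(d^{1-\gamma r})$. So $f\circ\chi'=T+E$, where $T$ is a polynomial map of degree less than $r$ and $\|E\|_{C^r}\le C\mu/d$. In particular $\|T\|\ge\mu/2$.

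Apply Proposition \ref{tools}(4) to $(T/\|T\|,\mu/\|T\|)$. For each of the resulting $O(1)$ maps $\varphi$, the map
\[\Big(\frac T{\|T\|}+\frac E\mu\cdot\frac\mu{\|T\|}\Big)\circ\varphi\]
has bounded $C^r$-norm and its values have norm at least $\frac12$. Its normalization $F\circ\chi'\circ\varphi$ therefore has bounded $C^r$-norm. A bounded subdivision turns it into charts.

Thus the domain of $\chi$ is covered, up to a null set, by the images of $Cd^{k(1/2+\gamma)}$ maps $\varphi$ such that $F\circ\chi\circ\varphi$ is a chart. By induction, $\vol_k(F^m\circ\chi)\le(Cd^{k(1/2+\gamma)})^m$. Every disc is covered by finitely many charts, so \eqref{vk} follows.\qed

\section{Estimates for gaussian polynomial systems}
\subsection{Proof of Lemma \ref{reg}}\label{regproof}
(R1) Let $B$ be the maximum of $\|f\|$ on the complex unit ball. By homogeneity and Cauchy's estimate, $f$ is $edB$-Lipschitz there. So $B$ is at most twice the maximum over a $1/6d$-net, which has $(Cd)^{2n}$ points. At each point, \eqref{cov} and gaussian concentration give $\Prob\{\|f(z)\|>\sqrt{n+d}+t\}\le e^{-t^2/2(d+1)}$. Take $t=Cd\sqrt n$ and a union bound.

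(R2) If (R1) holds and $\|f(x)\|\le\mu$ for some $x\in\Sp$, then $\|f\|\le2\mu$ at a point of a fixed net of $\Sp$ with $(\kappa^C/\mu)^{n-1}$ points. At each point this has probability at most $(2\mu)^n$. The union bound is $\kappa^{Cn}\mu$, and we take $\mu=\kappa^{-2Cn}$.

(R3) Let $\zeta$ be a power of $2$ in $[n^{3/10},n^{1/2}]$. Let $\varphi$ be a $1/\zeta$-Lipschitz function with values in $[0,1]$, equal to $1$ on $[0,2\zeta]$ and to $0$ on $[3\zeta,\infty)$. For $G$ as in Proposition \ref{rmt} with $j=n-1$, the sum of $\varphi$ over the singular values of $G$ has mean at most $C\sqrt n\zeta$. It is $\sqrt n/\zeta$-Lipschitz in the Frobenius norm. Hence it exceeds its mean by $\sqrt n\zeta$ with probability at most $e^{-c\zeta^4}\le\exp(-cn^{6/5})$.

Apply this to the compressions of $Df(x)$ for $x$ in a $\kappa^{-C}$-net of $\Sp$, which has at most $\exp(Cn^{21/20})$ points, and use (R1). With probability tending to $1$, every $Df(x)$, $x\in\Sp$, has at most $C\sqrt n\zeta$ singular values below $\zeta$, for all these $\zeta$. So its $j$th smallest singular value is at least $cj/\sqrt n$ for $j>k=Cn^{4/5}$. Replace the smaller singular values by $\sqrt n$. The resulting determinant has modulus at least $c^nn!\,n^{-n/2}\ge(c\sqrt n/e)^n$.\qed

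\subsection{Proof of Proposition \ref{lln}}\label{fibers}
Put $N=n-1$ and $S=\operatorname{diag}((1+\beta d)^{-1/2},1,\dots,1)$. For $O\in O(n)$ and $u\in\C^N$ define
\[g_O(u):=SO^{-1}f\big(O(1,u/\sqrt d)\big).\]
The law of $g_O$ does not depend on $O$. If $\beta=0$, its components are independent with covariance $(1+u^Tu'/d)^d$. If $\beta=1$, then
\[g_O=\Big(\phi-\frac{u^T\nabla\phi}{d+1},\ \sqrt{\tfrac d{d+1}}\,\nabla\phi\Big),\]
where $\phi$ has covariance $(1+u^Tu'/d)^{d+1}$. By the mean value inequality, $\E\sup\|g_O\|^2$ over any fixed ball is bounded uniformly in $d$. So $g_O$ converges in law, locally uniformly, to a random entire map $g_\infty$. Let $\phi_\infty$ be the gaussian entire function with covariance $e^{u^Tu'}$. Then $g_\infty$ consists of $n$ independent copies of $\phi_\infty$ if $\beta=0$, and $g_\infty=(\phi_\infty,\nabla\phi_\infty)$ if $\beta=1$.

For a line $\ell\in\PP$ let $g^\ell$ be the projection of $g$ to $\ell^\perp\otimes\C$. Let $Z(g,\ell)$ be the number of nondegenerate real zeros of $g^\ell$ in the open unit ball. Averaging over the Haar probability measure gives
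\begin{equation}\label{avg}
\int_{O(n)}Z(g_O,SO^{-1}y)\,dO=(1+o(1))\frac{\omega_N}{\vol\PP}\;d^{-N/2}\mathcal N(y),
\end{equation}
where the $o(1)$ depends only on $n$ and $d$.

\begin{lemma}\label{ui}
Let $Z_*(g)=\sup_\ell Z(g,\ell)$. Then $\E\,Z_*(g_O)^2\le C$ for all $d\ge4n$.
\end{lemma}
\begin{proof}
Let $g=g_O$, let $\eps$ be small, and put $K=\eps^{-a}$, with $a>0$ chosen below. Except with probability $C/K$, we have $\|g\|\le K$ for $\|u\|\le6$. Fix $\ell$, and consider the components of $\{u\in\C^N:\|u\|<2,\ \|g^\ell(u)\|<\eps\}$ that meet the unit ball. If none of them reaches $\|u\|=2$, then $\|g^\ell\|=\eps$ on their boundaries. In this case compare $g^\ell$ with its Taylor polynomial of degree $C\log(K/\eps)$. The theorems of Rouch\'e and B\'ezout give $Z(g,\ell)\le(C\log(K/\eps))^N$.

Otherwise there are points $u_1,\dots,u_{2n}$ with $\|u_j\|=1+j/2n$ and $\|g^\ell(u_j)\|\le\eps$. We bound the probability that this happens for some $\ell$. Consider a conjugation invariant set of at most $2n$ points of norm at most $2$ with mutual distances at least $t$. Any conjugation symmetric $1$-jets of size at most $1$ at these points are attained by a real polynomial of degree at most $4n$ with coefficients $O(t^{-C})$. The Taylor coefficients of degree at most $4n$ of $g$ (of $\phi$, if $\beta=1$) have variances bounded below, and all coefficients are independent. Hence the values of $g^\ell$ at these points, taking one from each conjugate pair, have a joint density $O(t^{-C})$. Let $0<\alpha<1$. There are two cases.

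First, suppose that $n$ of the $u_j$ have $\|\operatorname{Im}u_j\|\le\eps^\alpha$. Move $\ell$ and these points to $\eps^\alpha$-nets of $\PP$ and of the real spheres of radii $\|u_j\|$. A union bound gives probability at most
\[C\eps^{-\alpha(N+(N-1)n)}(K\eps^\alpha)^{Nn}=CK^{Nn}\eps^\alpha.\]
Second, suppose that $n$ of them have $\|\operatorname{Im}u_j\|>\eps^\alpha$. Use $\eps$-nets of $\PP$ and of the complex spheres. The union bound is now
\[C\eps^{-N-(2N-1)n}\,\eps^{-C\alpha}(K\eps)^{2Nn}=CK^{2Nn}\eps^{1-C\alpha}.\]
Choose $\alpha$ small, and then $a$ small. We get $\Prob\{Z_*(g)>C\log^N(1/\eps)\}\le C\eps^c$, which proves the lemma.
\end{proof}

If $Oe_1\ne\pm O'e_1$, the covariances between $g_O$ and $g_{O'}$ tend to zero. So for every bounded continuous functional $\Theta$, the variance of $\int\Theta(O,g_O)\,dO$ tends to zero. Thus the law of $(O,g_O)$ under $dO$, with $f$ held fixed, converges weakly in probability to the product of Haar measure and the law of $g_\infty$. Pass to a subsequence along which this holds almost surely.

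Let $y_d\to y$ in $\PP$. Then $SO^{-1}y_d\to\ell(O)$, locally uniformly on the set where $O^{-1}y\ne[e_1]$. Here $\ell(O)=O^{-1}y$ if $\beta=0$, and $\ell(O)$ is the projection of $O^{-1}y$ to $e_1^\perp$ if $\beta=1$. For each $\ell$, almost surely $g_\infty^\ell$ has no degenerate real zero and no real zero of norm $1$ \cite[Propositions 6.5 and 6.11]{AW}. Then $Z$ is constant near $(g_\infty,\ell)$. By rotational symmetry, the law of $Z_\infty:=Z(g_\infty,\ell(O))$ depends neither on $O$ nor on $y$. The continuous mapping theorem now gives, for each $T$,
\[\int\min\big(Z(g_O,SO^{-1}y_d),T\big)\,dO\longrightarrow\E\min(Z_\infty,T).\]
This holds for all convergent sequences $y_d$ at once, so the convergence is uniform on $\PP$. Removing the truncation changes the integral by at most $T^{-1}\int Z_*(g_O)^2\,dO$, whose mean is at most $C/T$ by Lemma \ref{ui}. Hence the left side of \eqref{avg} converges to $\E Z_\infty$ in probability, uniformly in $y$.

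It remains to compute $\E Z_\infty$. The field $e^{-\|u\|^2/2}\phi_\infty(u)$ is stationary on $\R^N$. If $\beta=1$ we may assume $g_\infty^\ell=(\phi_\infty,\partial_2\phi_\infty,\dots,\partial_N\phi_\infty)$. In both cases the zero set of $g_\infty^\ell$ is unchanged by inserting the factor $e^{-\|u\|^2/2}$, so it is stationary. The Kac--Rice formula \cite[Theorem 6.2]{AW}, evaluated at $u=0$, gives
\[\E Z_\infty=\omega_N(2\pi)^{-N/2}\cdot\begin{cases}\E|\det G|=2^{N/2}\Gamma(n/2)/\sqrt\pi,&\beta=0,\\ \sqrt{2/\pi}\;\E|\det\mathrm{GOE}_{N-1}|,&\beta=1,\end{cases}\]
where $G$ is a gaussian $N\times N$ matrix. Since $\vol\PP=\pi^{n/2}/\Gamma(n/2)$, we have $\vol\PP\cdot\E Z_\infty/\omega_N=c_n$. The proposition follows from \eqref{avg}.\qed

\begin{thebibliography}{99}\small
\bibitem{AP} M. Aizenman, R. Peled, J. Schenker, M. Shamis, S. Sodin, Matrix regularizing effects of Gaussian perturbations, \emph{Commun. Contemp. Math.} 19 (2017).
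\bibitem{ABC} A. Auffinger, G. Ben Arous, J. \v Cern\'y, Random matrices and complexity of spin glasses, \emph{Comm. Pure Appl. Math.} 66 (2013).
\bibitem{AW} J.-M. Aza\"is, M. Wschebor, \emph{Level Sets and Extrema of Random Processes and Fields}, Wiley, 2009.
\bibitem{BN1} G. Binyamini, D. Novikov, Complex cellular structures, \emph{Ann. of Math.} 190 (2019).
\bibitem{BN2} G. Binyamini, D. Novikov, The Yomdin--Gromov algebraic lemma revisited, \emph{Arnold Math. J.} 7 (2021).
\bibitem{Bo} R. Bowen, Entropy for group endomorphisms and homogeneous spaces, \emph{Trans. AMS} 153 (1971).
\bibitem{B1} P. Breiding, The expected number of eigenvalues of a real gaussian tensor, \emph{SIAM J. Appl. Algebra Geom.} 1 (2017).
\bibitem{B2} P. Breiding, How many eigenvalues of a random symmetric tensor are real?, \emph{Trans. AMS} 372 (2019).
\bibitem{BP} L. Buhovsky, J. Payette, I. Polterovich, L. Polterovich, E. Shelukhin, V. Stojisavljevi\'c, Coarse nodal count and topological persistence, arXiv:2206.06347.
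\bibitem{BLY} D. Burguet, G. Liao, J. Yang, Asymptotic $h$-expansiveness rate of $C^\infty$ maps, \emph{Proc. LMS} 111 (2015).
\bibitem{CS} D. Cartwright, B. Sturmfels, The number of eigenvalues of a tensor, \emph{Linear Algebra Appl.} 438 (2013).
\bibitem{Ch} E. M. Chirka, \emph{Complex Analytic Sets}, Kluwer, 1989.
\bibitem{DK} J. Diller, K. Kim, Entropy of real rational surface automorphisms, arXiv:1710.07665.
\bibitem{DH} J. Draisma, E. Horobe\c t, The average number of critical rank-one approximations to a tensor, \emph{Linear Multilinear Algebra} 64 (2016).
\bibitem{Fi} K. Filom, Real entropy rigidity under quasi-conformal deformations, arXiv:1803.04082.
\bibitem{Gr} M. Gromov, On the entropy of holomorphic maps, \emph{Enseign. Math.} 49 (2003).
\bibitem{Ki} P. Kivimae, Concentration of equilibria and relative instability in disordered non-relaxational dynamics, \emph{Comm. Math. Phys.} 405 (2024).
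\bibitem{Kl} M. Klimek, \emph{Pluripotential Theory}, Oxford University Press, 1991.
\bibitem{KR} E. Kofidis, P. Regalia, On the best rank-1 approximation of higher-order supersymmetric tensors, \emph{SIAM J. Matrix Anal. Appl.} 23 (2002).
\bibitem{KM} T. Kolda, J. Mayo, Shifted power method for computing tensor eigenpairs, \emph{SIAM J. Matrix Anal. Appl.} 32 (2011).
\bibitem{Mi} J. Milnor, On the Betti numbers of real varieties, \emph{Proc. AMS} 15 (1964).
\bibitem{MP} M. Misiurewicz, F. Przytycki, Topological entropy and degree of smooth mappings, \emph{Bull. Acad. Polon. Sci.} 25 (1977).
\bibitem{Mo} A. Moncet, Real versus complex volumes on real algebraic surfaces, arXiv:1106.2074.
\bibitem{NS} F. Nazarov, M. Sodin, Asymptotic laws for the spatial distribution and the number of connected components of zero sets of Gaussian random functions, \emph{J. Math. Phys. Anal. Geom.} 12 (2016).
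\bibitem{Ne} S. Newhouse, Entropy and volume, \emph{Ergodic Theory Dynam. Systems} 8$^*$ (1988).
\bibitem{NV} H. Nguyen, V. Vu, Random matrices: law of the determinant, \emph{Ann. Probab.} 42 (2014).
\bibitem{SS} M. Shub, S. Smale, Complexity of B\'ezout's theorem II, in \emph{Computational Algebraic Geometry}, Birkh\"auser, 1993.
\bibitem{Su1} E. Subag, The complexity of spherical $p$-spin models: a second moment approach, \emph{Ann. Probab.} 45 (2017).
\bibitem{Su2} E. Subag, Concentration for the zero set of large random polynomial systems, arXiv:2303.11924.
\bibitem{Sz} S. Szarek, Condition numbers of random matrices, \emph{J. Complexity} 7 (1991).
\bibitem{TV} T. Tao, V. Vu, A central limit theorem for the determinant of a Wigner matrix, \emph{Adv. Math.} 231 (2012).
\bibitem{WZ} Y. Wu, K. Zhou, Sharp analysis of power iteration for tensor PCA, arXiv:2401.01047.
\bibitem{Yo} Y. Yomdin, Volume growth and entropy, \emph{Israel J. Math.} 57 (1987).
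\bibitem{YC} Y. Yomdin, G. Comte, \emph{Tame Geometry with Application in Smooth Analysis}, Springer, 2004.
\end{thebibliography}
\end{document}
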